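\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dpol}{\operatorname{dpol}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spr}{\operatorname{sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
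\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Integral orders of degree growth]{Integral orders of degree growth in towers of birational transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study birational transformations of zero entropy that preserve a tower of polarized fibrations over a non-uniruled base. We show that their degree sequences grow like an integer power of $n$, in every dimension and with no assumption on the singularities of the iterates. This extends the bounded, linear or quadratic growth known for surfaces, and it proves the integrality predicted by Silverman for these maps. It applies in particular to all birational transformations that preserve a complete flag of fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Degree sequences and the order of growth}
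Let $X$ be a smooth complex projective variety of dimension $d$ with an ample class $H$, and put $\deg(f)=f^*H\cdot H^{d-1}$ for $f\in\Bir(X)$. We say that $f$ has {\it zero entropy} if $\deg(f^n)^{1/n}$ tends to $1$. Following Urech \cite{Ure18}, we consider the {\it degree sequence} of the monoid generated by $f$ and the {\it order of growth} of $f$:
\[
D_f(n):=\max_{a\leq n}\deg(f^a),\qquad \dpol(f):=\limsup_{n\to\infty}\frac{\log\deg(f^n)}{\log n}.
\]
We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Up to $\asymp$, these degrees depend neither on $H$ nor on the birational model.

The questions in \cite{Ure18} ask which types of growth can occur. Silverman \cite[Conjecture 2]{Sil14} conjectured, for self maps of projective space, that the polynomial exponent of the degree growth is an integer. In zero entropy this exponent is $\dpol(f)$.

\subsection{Previous results}
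On a surface, a transformation of zero entropy has bounded, linear or quadratic growth. In the first case it preserves a polarization on some model. In the other two it preserves a fibration by rational or by elliptic curves (Gizatullin, Cantat, Diller and Favre; see \cite{Giz80, DF01}).

For automorphisms in any dimension, the integrality of $\dpol(f)$ comes from the Jordan form of $f^*$; see \cite{DLOZ22} for the optimal bound. This argument fails for birational maps, since $(f^n)^*\neq(f^*)^n$. Their degrees need not satisfy a linear recurrence, and their exponential growth rate can be transcendental \cite{BDJK24}.

Urech \cite{Ure18} and Cantat and Xie \cite{CX20} showed that unbounded degrees cannot grow arbitrarily slowly, for polynomial maps and for birational maps respectively. Recently Hu \cite{Hu26} proved that $\deg(f^n)\lesssim n^{2d-2}$ for every $f$ of zero entropy. His theorem leaves the integrality open.

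\subsection{Towers of fibrations}
An {\it invariant tower} for $f$ is a sequence of dominant rational maps
\[
X=X_t\dashrightarrow X_{t-1}\dashrightarrow\cdots\dashrightarrow X_0
\]
such that $f$ descends to a birational transformation of each $X_i$.

\begin{definition}
The step $X_i\dashrightarrow X_{i-1}$ is {\it polarized} if its generic fibre has a normal projective model on which $f$ acts by a semilinear automorphism that preserves the numerical class of an ample line bundle. The step is {\it linear} if the isomorphism class of such a line bundle is preserved.
\end{definition}

These conditions only concern the generic fibre. The map may contract special fibres, and we assume nothing about their orbits. Recall that a {\it pseudo-automorphism} is a birational transformation that is an isomorphism in codimension one.

\begin{theorem}\label{main}
Let $f\in\Bir(X)$ have zero entropy. Assume that $f$ has an invariant tower such that one of the following holds:
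\begin{enumerate}[\rm(a)]
\item $X_0$ is not uniruled, for instance a point, and all steps are polarized;
\item $f$ induces a pseudo-automorphism of the normal projective variety $X_0$, and all steps are linear.
\end{enumerate}
Then there is an integer $k\geq0$ such that
\[
\deg(f^n)\lesssim n^k\qquad\text{and}\qquad \sum_{a\leq n}\deg(f^a)\gtrsim n^{k+1}.
\]
In particular, $D_f(n)\asymp n^k$ and $\dpol(f)=k$.
\end{theorem}

Every surface transformation of zero entropy satisfies (a). A fibration by curves of any genus is polarized, which gives the following:

\begin{corollary}\label{flag}
Let $f\in\Bir(X)$ and $d=\dim X\geq1$. Assume either that $f$ has an invariant tower with $\dim X_i=i$ for $0\leq i\leq d$, or that $f$ has zero entropy and the maximal rationally connected fibration of $X$ has fibres of dimension at most one. Then $D_f(n)\asymp n^k$ for some $k\in\{0,1,\dots,2d-2\}$.
\end{corollary}

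\begin{example}\label{all}
Each of these values of $k$ is attained by a transformation with an invariant tower such that $\dim X_i=i$ (Section \ref{proofex}).
\end{example}

\subsection{Computing the order of growth}
The exponent is not determined by the types of the steps.

\begin{example}\label{somos}
In suitable coordinates, the Somos-4 recurrence is the map
\[
(u,u',x,y)\mapsto\left(u',\ \frac{1+u'}{uu'^2},\ ux,\ xy\right).
\]
It consists of two linear steps over a surface map of quadratic growth, and its growth is again quadratic (see \cite{FH14}). If we replace $ux$ by $\varphi(u,u')x$ for a very general rational function $\varphi$, the growth becomes $n^4$.
\end{example}

We reduce case (a) to case (b) by passing to a finite cover. In case (b) we replace the given tower by a filtration
\[
K_0\subset K_1\subset\cdots\subset K_s=\C(X),
\]
in which repetitions are allowed. Roughly, $K_0$ is the largest factor on which $f$ behaves like a pseudo-automorphism. The field $K_{j+1}$ is the largest linear extension of $K_j$ that has good reduction along all hypersurfaces whose iterates grow faster than $n^j$. The precise definition is in Section \ref{filtration}.

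\begin{theorem}\label{formula}
In case {\rm(b)}, let $k_0\in\Z$ be the order of growth on $K_0$ and let $s$ be the first index with $K_s=\C(X)$. Then $k=\max(k_0,s)$.
\end{theorem}

The upper bound follows by keeping track of the contracted hypersurfaces. For the lower bound one has to exclude all cancellations that the filtration does not record. Following the orbits of the contracted hypersurfaces would lead to problems of dynamical Mordell--Lang type. We prove instead that an almost invariant semiample divisor of small degree forces a factor with good reduction (Proposition \ref{key}). If the degrees were too small, this would contradict the maximality of some $K_j$.

Theorem \ref{main} does not settle the integrality for all maps of zero entropy. We describe what remains in Section \ref{remarks}.

\section{Preliminaries}

Fields are finitely generated over $\C$, except for algebraic closures and completions. We write $\sigma$ for the field automorphism $f^*$ and for its restrictions. A subfield is {\it periodic} if some power of $\sigma$ preserves it. Since $\deg(f^{n+1})\asymp\deg(f^n)$, we may replace $\sigma$ by a power finitely many times, and we do so freely.

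\subsection{Divisors and valuations}
A {\it model} of a field $L$ is a smooth projective variety with function field $L$. A {\it divisor on $L$} is an $\R$-divisor on some model, identified with its pullbacks to higher models. Its pushforward to a given model is its {\it trace}. Semiample divisors have rational coefficients, and $\sim$ denotes $\Q$-linear equivalence.

Valuations are positive rational multiples of orders of vanishing along prime divisors on models. We identify a prime divisor with its order of vanishing. A valuation $\xi$ takes a value $\xi(D)$ on each divisor $D$, and $|D|\leq G$ means that $|\xi(D)|\leq\xi(G)$ for all $\xi$. We put $\sigma\xi=\xi\circ\sigma$ and denote the pullback of divisors by $T$, so that $\xi(TD)=(\sigma\xi)(D)$.

For a subfield $F\subset L$ and a nef divisor $N$ on $L$, let $\deg_FN$ be the degree of $N$ on the generic fibre over $F$, taken with respect to a big and nef class. It is well defined up to $\asymp$, and it is $0$ if $L/F$ is algebraic. We write $\deg=\deg_\C$.

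Let $A(\xi)$ be the log discrepancy of $\xi$ on a fixed model. If $D$ is effective on this model and $x$ lies in the centre of $\xi$, then $\xi(D)\leq A(\xi)\mult_xD$ (see \cite[9.5.13]{Laz04}). Hence $|\xi(D)|\lesssim A(\xi)$ for every fixed divisor $D$ on $L$.

Now let $F$ be algebraically closed in $L$, and let $\pi\colon\Y\to B$ be a morphism between models of $L$ and $F$, with generic fibre $Y$. A valuation lies {\it over} a prime divisor $v$ of $B$ if its restriction to $F$ is $v$. For every $v$ we choose a component of $\pi^{-1}(v)$ that dominates $v$, and we denote by $\xi_v$ the corresponding valuation over $v$.

\begin{lemma}\label{izumi}
There is a constant $C$, independent of $v$, such that all $\xi$ over $v$ and all $g\in L^*\otimes\R$ satisfy $A(\xi)\geq1/C$ and
\[
|\xi(g)-\xi_v(g)|\leq C\,A(\xi)\deg_F|\dv_Yg|.
\]
A numerically trivial divisor on $\Y$ whose support misses $Y$ takes the same value at all $\xi$ over $v$.
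\end{lemma}

\begin{proof}
The closure of an effective divisor $D$ of $Y$ is flat over $\OO_v$. So its multiplicities along the fibre are $\lesssim\deg_FD$. Similarly, the multiplicities of the fibre are bounded, which gives $A(\xi)\geq 1/C$. By Zariski's lemma, the vertical part of $\dv g$ over $\OO_v$ is a multiple of the fibre, up to an error $\lesssim\deg_F|\dv_Yg|$ that only occurs at the finitely many reducible fibres. The last assertion is again Zariski's lemma.
\end{proof}

\subsection{Pushing divisors forward}
Let $F\subset L$ be as above, of relative dimension $r$, and let $H$ be big and semiample on $L$. For a $\Q$-divisor $N$ on $L$ we form the Deligne pairing on a flat model (see \cite[\S1]{Zha96}):
\[
N^\sharp:=\langle N,H,\dots,H\rangle.
\]
This is a divisor on $F$, defined up to $\sim$, of numerical class $\pi_*(N\cdot H^r)$. It is additive in $N$, and it is semiample if $N$ is.

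\begin{lemma}\label{sharp}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $F$ is transcendental over a subfield $\kappa$, then $\deg_\kappa N^\sharp\asymp\deg_\kappa N$ for semiample $N$.
\item Let $G\geq0$ and $G_F\geq0$ be divisors on $L$ and on $F$. There are $C>0$ and a divisor $G'\geq0$ on $F$ such that, if $|E|\leq aG+bG_F$, then $E^\sharp\sim E'$ with $|E'|\leq aG'+CbG_F$.
\item Assume that $\sigma$ preserves $F$ and $L$, and that $TH\sim H+\Theta$ with $|\Theta|\leq G_F$. For semiample $N$ we then have $T(N^\sharp)-(TN)^\sharp\sim E$ with $|E|\leq C\deg_F(N)\,G_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work over $\kappa$. Let $e$ be the dimension of $F$, let $H_F$ be big and nef on $F$, and put $a_i=N\cdot H_F^i\cdot H^{e+r-1-i}$. Then $a_{i+1}\lesssim a_i$, and we have to show $a_0\lesssim a_{e-1}$. By Siu's inequality \cite[2.2.15]{Laz04}, the class
\[
C(a_{e-1}+a_0t^{-2})(H+tH_F)-N
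\]
is pseudo-effective for $t\geq1$. Hence $a_0\lesssim ta_{e-1}+a_0/t$, and we take $t$ large.

(2) Represent the pairing by the norm of the restriction to a fixed general complete intersection of members of a multiple of $H$. This operation is linear and preserves effectivity.

(3) The difference is a sum of $r$ pairings $\langle\Theta,TN,TH,\dots,TH,H,\dots,H\rangle$. Each is the norm of $\Theta$ on a multisection of degree $\lesssim\deg_FN$.
\end{proof}

\subsection{Linear extensions and good reduction}
Let $\sigma$ preserve $F\subset L$. A {\it stable system} is a non-zero finite dimensional $F$-subspace $W\subset L$ with $\theta\sigma(W)=W$ for some $\theta\in L^*$. The extension $L/F$ is linear if and only if it is generated by the ratios of the elements of a stable system.

Linearity is preserved when we form the compositum of $F$ and $L$ with another $\sigma$-stable field, and when we replace $L$ by a finite $\sigma$-stable extension. It also passes to a $\sigma$-stable intermediate field that is algebraically closed in $L$: the Chow coordinates of the fibres give a stable system.

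Assume that $L/F$ is linear and that $F$ is algebraically closed in $L$. By functorial resolution, there is a smooth model $Y$ over $F$ on which $\sigma$ is an automorphism preserving a very ample line bundle $H$. Put $V=H^0(Y,H)$. Finitely many stable systems can be made base point free by an equivariant blow-up of $Y$. If $Y$ is rationally connected, then $\Pic(Y)$ is a lattice, and a power of $\sigma$ acts trivially on it by the Hodge index theorem.

Extend $Y$ to a model $\Y\to B$. We call a divisor $\Theta$ on $L$ {\it vertical} if $|\Theta|\leq G$ for some divisor $G$ on $B$. Comparing a canonical divisor of $\Y$ with its pullback, we get a vertical divisor $\Theta_A$ with
\begin{equation}\label{disc}
A(\sigma\xi)-A(\xi)=\xi(\Theta_A)\qquad\text{for all }\xi.
\end{equation}

A prime divisor $v$ of $B$ is {\it persistent} if $\sigma^av$ is a prime divisor of $B$ for all $a\in\Z$. For such $v$ we define good reduction, and the {\it spread} of a stable system $W$. Below, $b$ and $b'$ range over $W\setminus\{0\}$.

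Suppose that the orbit of $v$ is infinite. For large $|a|$ the fibre over $\sigma^av$ is smooth and $\sigma\xi_{\sigma^av}=\xi_{\sigma^{a+1}v}$. So the valuations $\xi_v^\pm:=\sigma^{-a}\xi_{\sigma^av}$, for $\pm a\gg0$, are well defined. They do not depend on $\Y$. We say that $L$ is {\it good at $v$} if $\xi_v^+=\xi_v^-$, and we put
\[
\spr_v(W)=\sup|(\xi_v^+-\xi_v^-)(b/b')|.
\]

Suppose that $\sigma^qv=v$ with $q\geq1$. We say that $L$ is {\it good at $v$} if a power of $\sigma^q$ fixes the homothety class of an $\OO_v$-lattice in $V$, and we put
\[
\spr_v(W)=\lim_{n\to\infty,\ q\mid n}\ \frac1n\sup|(\sigma^{-n}\xi_v-\xi_v)(b/b')|.
\]
By subadditivity, this limit is an infimum.

\begin{lemma}\label{curves}
Assume that $L$ is not good at a persistent divisor $v$. Then $Y$ is uniruled. If $W_1,W_2,\dots$ are stable systems with bounded spreads at $v$, then $Y_{\overline F}$ is covered by a family of curves on which $W_i$ has degree $\lesssim2^i$.
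\end{lemma}

\begin{proof}
We find a constant $C$ and, for each $p$, a rational curve through the geometric generic point on which $H$ has degree at most $C$ and $W_i$ has degree at most $C2^i$ for $i\leq p$. The curves with these degree bounds form a decreasing sequence of non-empty constructible subsets of a Chow variety. These subsets have a common scheme point, which gives the family.

Suppose first that the orbit is finite, say $\sigma v=v$, and let $\widehat F$ be the completion at $v$. A difference module over $\widehat F$ is canonically a direct sum of pure modules of rational slopes. Slopes add in tensor products, and a pure module of slope $0$ has an invariant lattice \cite[\S14.4]{Ked10}. For a stable system $W$, the slopes therefore grade the domain $\bigoplus_{a,c}V^aW^c\otimes_F\widehat F$. This defines an action of $\mathbb G_m$ on $Y_{\widehat F}$ that does not depend on $W$. It is non-trivial, since otherwise $V$ would be pure and $L$ would be good. The degree of $W$ on the closure of a general orbit is at most a fixed multiple of the difference of its extreme slopes. This difference is at most $\spr_v(W)$.

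Suppose now that the orbit is infinite. Let $Y'$ be an equivariant blow-up on which $W_1,\dots,W_p$ are base point free. Transporting smooth fibres from the two ends of the orbit, we get two smooth projective $\OO_v$-models of $Y'$, with special fibres $\xi^+_v$ and $\xi^-_v$. For a divisor $D$ on $Y'$, with closures $D^\pm$ in these models, put
\[
\ell(D)=\xi_v^+(D^-)+\xi_v^-(D^+).
\]
This vanishes on principal divisors and is non-negative on effective ones. Comparing the orders of a volume form along $\xi_v^\pm$ in the two models gives $\ell(K_{Y'})\leq-2$, since each special fibre is exceptional over the other model.

Let $W$ be one of $V,W_1,\dots,W_p$. It is base point free on both models. If $D$ is the member defined by $b\in W$ and $\delta=\xi_v^+-\xi_v^-$, it follows that
\[
\xi_v^+(D^-)=\delta(b)-\min_W\delta,\qquad \xi_v^-(D^+)=\max_W\delta-\delta(b).
\]
So $\ell(W)=\spr_v(W)$. The big and nef class $D=H+\sum_{i\leq p}2^{-i}W_i$ thus has $\ell(D)\leq C'$, with $C'$ independent of $p$. Hence $K_{Y'}+tD$ is not big for $t<2/C'$, and $K_{Y'}+D/C'$ is not pseudo-effective. By \cite{BDPP13} it is negative on a covering family of curves. Bend and break \cite{MM86} now gives a rational curve through the general point with $D$-degree at most $2C'\dim Y$.
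\end{proof}

\subsection{Tame fields}
We call a field $F\neq\C$ {\it tame} if it has a model $B$ with the following data:
\begin{itemize}
\item a cofinite set of prime divisors of $B$, the {\it frame}, which is permuted by $\sigma$;
\item a product $\gamma$ of $\dim B-1$ nef classes, such that $\gamma\cdot v=0$ for all prime divisors $v$ outside the frame, and $\gamma\cdot N\asymp\deg N$ for semiample $N$ on $F$.
\end{itemize}
A pseudo-automorphism of a normal projective variety gives a tame field, by passing to a resolution. Finite $\sigma$-stable extensions of tame fields are tame.

\begin{lemma}\label{glue}
Let $L/F$ be linear, with $F$ algebraically closed in $L$. The following hold for a power of $\sigma$.
\begin{enumerate}[\rm(1)]
\item If $F$ is tame and $L$ is good at all divisors of the frame, then $L$ is tame.
\item Let $F/\kappa$ be linear, with a smooth invariant model $B_\kappa$. If $L$ is good at all prime divisors of $B_\kappa$, then $L/\kappa$ is linear.
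\end{enumerate}
\end{lemma}

\begin{proof}
A basis of $V$ defines a lattice at each prime divisor $v$ in question. Outside finitely many orbits, $\sigma$ permutes their homothety classes. On the remaining orbits we change finitely many lattices so that this is true everywhere. For finite orbits this is possible by definition. For infinite orbits we use the lattices $\{b\in V\mid\xi_v^\pm(b)\geq0\}$. We obtain a reflexive sheaf $\mathcal V$ with generic fibre $V$.

(1) Let $\Y_0$ be the normalization of the closure of $Y$ in $\p(\mathcal V)$. Then $\sigma$ permutes the prime divisors of $\Y_0$ that dominate $B$ or a divisor of the frame. We take these as the frame on a resolution of $\Y_0$. We take the class $\gamma\cdot H_0^r$, where $H_0$ is ample on $\Y_0$ and $r=\dim Y$. It vanishes on all other prime divisors, and it computes degrees by Lemma \ref{sharp}(1).

(2) We have $\sigma^*\mathcal V\simeq\mathcal V\otimes\mathcal M$ for a line bundle $\mathcal M$. Let $p=\dim V$ and let $H_B$ be an invariant ample line bundle on $B_\kappa$. The sheaf
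\[
(\operatorname{Sym}^p\mathcal V)^{\vee\vee}\otimes(\det\mathcal V)^{-1}\otimes H_B^{\otimes c}
\]
is invariant. For large $c$, the image in $L$ of its global sections is a stable system over $\kappa$ whose ratios generate $L$.
\end{proof}

\section{Proofs}

\subsection{Reduction to linear steps}\label{reduction}
A non-uniruled variety has a normal projective model on which all birational transformations are pseudo-automorphisms \cite[Lemma 4.4 and Corollary 4.7]{PS14}. The growth of degrees does not change under finite periodic extensions, and polarized steps stay polarized under finite base change. So the next lemma, applied to one step after the other, reduces case (a) of Theorem \ref{main} to case (b).

We extend $\sigma$ to an algebraic closure. We say that a periodic field is {\it of linear type} if, for a power of $\sigma$, it is obtained by linear steps from the function field of a non-uniruled variety.

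\begin{lemma}
If $F$ is of linear type and $L/F$ is polarized, then a finite periodic extension of $L$ is of linear type.
\end{lemma}

\begin{proof}
Finite steps are linear, so we may assume that the invariant model $Y$ of $L/F$ is smooth and geometrically irreducible. Let $H$ be its polarization, and let $\alpha$ be the map from $Y$ to its Albanese torsor, under an abelian variety $J$. A multiple of $TH-H$ is a pullback by $\alpha$. Hence $L$ is linear over the function field of $\alpha(Y)$.

The class $H$ induces an invariant polarization on $J$. Over the finite $\sigma$-stable extension $F(J[3])$, a power of $\sigma$ also fixes a level $3$ structure. Polarized abelian varieties with this level structure have a fine moduli space. So $J$ descends, equivariantly, to an abelian variety $J_0$ over a field $F_0$ that is fixed pointwise. After replacing $F_0$ by a finite extension and $\sigma$ by a power, $F_0$ is the function field of a non-uniruled variety. Put $F_1=F(J[3])F_0$.

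A zero-cycle of positive degree defines a finite map from the torsor to $J$. Let $y\in J_0(LF_1)$ be the resulting image of the generic point of $Y$. Then $LF_1$ is linear over $F_1(y)$, and $\sigma(y)=y+P$ with $P\in J_0(F_1)$.

Let $Z\subset F_1$ be the function field of the maximal rationally connected quotient. It is not uniruled \cite{GHS03}, and it contains all non-uniruled subfields of $F_1$. A family of subvarieties of abelian varieties over a non-uniruled base is not uniruled. Hence $F_0(P)\subset Z$, and $Z(y)$ is $\sigma$-stable and not uniruled. Finally, $F_1$ is obtained from $Z$ by linear steps, so $F_1(y)$ is obtained from $Z(y)$ by linear steps.
\end{proof}

\subsection{The filtration and the upper bound}\label{filtration}
From now on we are in case (b), and $K=\C(X)\neq\C$. We construct periodic subfields $K_0\subset K_1\subset\cdots$, algebraically closed in $K$, and models $B_0\leftarrow B_1\leftarrow\cdots$. On $B_j$ we also construct a product $\gamma_j$ of nef classes with $\gamma_j\cdot N\asymp\deg N$ for semiample $N$.

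Put $w(v)=\gamma_j\cdot v$ if $v$ is a prime divisor of $B_j$, and $w(v)=0$ for other valuations. We prove by induction that, for $n\to\pm\infty$ and every divisor $D$ on $K_j$,
\begin{align}
R_j(n):=\sum_vw(v)\,(A(\sigma^nv)-1)&=O(|n|^j),\label{P1}\\
\gamma_j\cdot T^nD&=Q_D(n)+O(|n|^j).\label{P2}
\end{align}
Here $Q_D$ is a quasi-polynomial, that is, a polynomial on each residue class modulo some integer.

\subsubsection*{The field $K_0$}
Let $K_0$ be a periodic subfield of maximal transcendence degree that contains $\C(X_0)$ and is tame for a power of $\sigma$. If $X_0$ is a point, the first non-trivial linear step shows that such fields exist. We take $K_0$ algebraically closed in $K$, and $B_0,\gamma_0$ as in the definition of tameness. Then $R_0=0$.

Consider the integral divisors supported on the frame, modulo restrictions of numerically trivial divisors. This is a finitely generated group on which $T$ acts invertibly and on which $\gamma_0$ is a linear form. The sequences $\gamma_0\cdot T^nD$ grow subexponentially. So they are quasi-polynomials by Kronecker's theorem, and the degrees on $K_0$ are $\asymp n^{k_0}$ for an integer $k_0$.

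\subsubsection*{Heavy divisors}
Suppose that \eqref{P1} and \eqref{P2} hold for $j$. For a prime divisor $z$ of $B_j$ put $e_z(n)=w(\sigma^{-n}z)$. If $\sigma^nv$ is not a prime divisor of $B_j$, then $A(\sigma^nv)\geq2$. Therefore
\[
e_z(n)=\gamma_j\cdot T^nz+O(R_j(n))=Q_z(n)+O(|n|^j).
\]
We call $z$ {\it heavy} if $Q_z$ has degree greater than $j$.

The orbit of a heavy divisor is infinite. It is also persistent: if $\sigma^az$ were not a prime divisor of $B_j$, we would have $R_j(n+a)\geq e_z(n)$, contrary to \eqref{P1}. Consecutive members of the orbit have comparable degrees. So for every $q\geq1$ and both signs,
\begin{equation}\label{heavy}
\sum_{0\leq a\leq n}\deg(\sigma^{\pm qa}z)\gtrsim n^{j+2}.
\end{equation}

\subsubsection*{The field $K_j$ for $j\geq1$}
Let $K_j\supset K_{j-1}$ be a periodic subfield of maximal transcendence degree that is linear over $K_{j-1}$, for a power of $\sigma$, and good at all heavy divisors of $B_{j-1}$. We may take it algebraically closed in $K$. Indeed, over almost all divisors of $B_{j-1}$, the valuation of the fibre extends uniquely to the algebraic closure of $K_j$ in $K$.

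Let $B_j\to B_{j-1}$ have a smooth invariant generic fibre $Y_j$, with $B_j=B_{j-1}$ if $K_j=K_{j-1}$. After finitely many blow-ups outside $Y_j$, we may assume that $\xi_z=\xi_z^+=\xi_z^-$ is a prime divisor of $B_j$ for every heavy $z$. Put $\gamma_j=\gamma_{j-1}\cdot H_j^{\dim Y_j}$, where $H_j$ is ample on $B_j$.

We define the {\it test divisors} of $B_{j-1}$. For $j=1$ they are the divisors of the frame. For $j\geq2$ they are the prime divisors that dominate $B_{j-2}$, together with the $\xi_z$ for heavy divisors $z$ of $B_{j-2}$. They are all persistent.

\begin{lemma}\label{maximal}
Let $L$ be periodic and algebraically closed in $K$, with $K_{j-1}\subsetneq L\subset K_j$. Then $L$ is not good at some test divisor of $B_{j-1}$. In particular, $Y_j$ is rationally connected.
\end{lemma}

\begin{proof}
Suppose that $L$ is good at all test divisors, and apply Lemma \ref{glue}. If $j=1$, then $L$ is tame. If $j\geq2$, then $L$ is linear over $K_{j-2}$. It is also good at every heavy $z$, since $z$ and $\xi_z$ define the same pair of valuations $\xi^\pm$ on $L$. In both cases this contradicts the maximality of $K_{j-1}$.

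By Lemma \ref{curves}, the maximal rationally connected quotient of $Y_j$ is good at all test divisors. So it is a point.
\end{proof}

We may thus assume that $\sigma$ acts trivially on $\Pic(Y_j)$.

\subsubsection*{The induction step}
Let $c=H_j^{\dim Y_j}\cdot Y_j$. We claim that every vertical divisor $\Theta$ on $K_j$ satisfies
\begin{equation}\label{vertical}
\gamma_j\cdot T^n\Theta=c\sum_{z\text{ heavy}}\xi_z(\Theta)\,e_z(n)+O(|n|^{j-1}).
\end{equation}
Let $|\Theta|\leq G$ with $G$ on $B_{j-1}$. The left side is $\sum_vw(v)\,(\sigma^nv)(\Theta)$. Only those $v$ that dominate a prime divisor $u$ of $B_{j-1}$ contribute, and for given $u$ they contribute at most $c\,w(u)\,(\sigma^nu)(G)$ in absolute value.

The $u$ for which $\sigma^nu$ is not a prime divisor of $B_{j-1}$ contribute $O(R_{j-1}(n))$ in total. For the others, $z=\sigma^nu$ is one of the finitely many components of $G$. If $z$ is not heavy, its contribution is $O(|n|^{j-1})$. If $z$ is heavy and $|n|$ is large, the fibre over $u$ is smooth and equal to $\sigma^{-n}\xi_z$. This proves \eqref{vertical}.

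By \eqref{disc} we have $R_j(n+1)-R_j(n)=\gamma_j\cdot T^n\Theta_A$, and $\xi_z(\Theta_A)=0$ for heavy $z$. This gives \eqref{P1}. If $D$ is a divisor on $B_j$, then $TD-D$ is vertical up to principal divisors, and summing \eqref{vertical} gives \eqref{P2}. A divisor with trace zero on $B_j$ contributes $O(R_j(n))$, so \eqref{P2} holds in general.

\begin{lemma}\label{upper}
We have $\deg(T^nH_j)\lesssim n^{\max(k_0,j)}$, and $\deg_{K_i}(T^nH_j)\lesssim n^{j-i-1}$ for $i<j$. Moreover, $K_s=K$ for some $s$.
\end{lemma}

\begin{proof}
We use induction on $j$. The relative bound holds because $TH_j-H_j$ is equivalent to a vertical divisor.

Let $b_1,\dots,b_p$ be a basis of the stable system $V$ of $Y_j$. Let $U$ be the matrix of $\theta\sigma$, and define a semiample divisor $\Lambda$ by $\xi(\Lambda)=-\min_i\xi(b_i)$. The divisor
\[
\Theta=T\Lambda-\Lambda-\dv\theta+\tfrac1p\dv\det U
\]
is vertical. The sum of $\xi_z(\Theta)$ along a heavy orbit is zero. Indeed, it equals the value at $\xi_z$ of the analogous divisor for $\sigma^n$, where $z$ and $\sigma^nz$ lie far out at opposite ends of the orbit. By good reduction the corresponding matrix is a scalar times an element of $\operatorname{GL}_p(\OO_z)$, so this value vanishes.

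Since $e_{\sigma z}(n)=e_z(n-1)$, the main term of \eqref{vertical} telescopes when we sum over $n$. As $e_z(n)\lesssim\deg(T^nH_{j-1})$, we get $\deg(T^n\Lambda)\lesssim n^j+\deg(T^nH_{j-1})$. The divisor $\Lambda+H_{j-1}$ is big, which proves the first bound.

Suppose that the filtration is stationary at a field $K_i\neq K$. The composita $K_i\,\C(X_l)$ show that $K_i$ has a transcendental linear extension in $K$. For large $j$ there are no heavy divisors on $B_j=B_i$, because the $e_z$ have a common polynomial growth exponent. So $K_{j+1}\neq K_j$, a contradiction.
\end{proof}

\subsection{A criterion for good reduction}
In this section $L/F$ is a linear extension whose generic fibre is rationally connected of positive dimension, and $B$ is a model of $F$.

Let $m$ run through an infinite set of positive integers. A sequence $(N_m)$ of semiample divisors on $L$ is {\it almost invariant} if $\deg_FN_m\asymp1$ and
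\begin{equation}\label{almost}
TN_m-N_m\sim P_m^+-P_m^-+E_m,\qquad |E_m|\leq\tfrac1mG+\zeta_mG_F.
\end{equation}
Here $P_m^\pm$ are semiample with $\deg_FP_m^\pm\lesssim1/m$, the divisors $G$ on $L$ and $G_F$ on $B$ are effective and fixed, and $\zeta_m\to0$. This property passes to powers of $\sigma$.

A persistent divisor $v$ of $B$ is {\it controlled} if there is a $\sigma$-stable subfield $\kappa\subset F$, and a morphism from $B$ to a model of $\kappa$ that $v$ dominates, such that
\begin{equation}\label{controlled}
1+\deg_\kappa N_m=o\Big(\sum_{0\leq a\leq cm}\deg_\kappa(\sigma^{\pm qa}v)\Big)
\end{equation}
for all $c>0$, all $q\geq1$ and both signs. The sum is always $\gtrsim m$.

\begin{proposition}\label{key}
Let $(N_m)$ be almost invariant. Then there is a periodic field $L'$ with $F\subsetneq L'\subset L$, algebraically closed in $L$, that is good at every controlled divisor.
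\end{proposition}

\begin{proof}
{\it Step 1: A minimal field.}
We are free to pass to a subsequence and to a power of $\sigma$. We may also replace $L$ by a smaller field as in the statement, provided that it carries an almost invariant sequence whose degrees $\deg_\kappa$ are $\lesssim$ the given ones. So we assume that the transcendence degree of $L$ is minimal. Let $Y$ be its smooth invariant model over $F$. We claim:
\begin{equation}\label{nocurves}
\liminf N_m\cdot\Gamma>0\quad\text{for every covering family of curves $\Gamma$ on $Y_{\overline F}$}.
\end{equation}

Suppose that $N_m\cdot\Gamma\to0$ along a subsequence. Let $L'$ be the field of functions that are constant on the general members of all covering families with this property. The set of these families is Galois invariant, and it is $\sigma$-invariant by \eqref{almost}. So $L'$ is a proper $\sigma$-stable subfield, algebraically closed in $L$. It is defined by finitely many families $\Gamma_i$.

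We show that $\deg_{L'}N_m\to0$. Over $\overline F$, choose a model on which the general members of the $\Gamma_i$ avoid any given subset of codimension two. Let $\alpha$ be a limit of the classes of the traces of the $N_m$. It is pseudo-effective and $\alpha\cdot\Gamma_i=0$. By Lehmann's theorem \cite[Theorem 1.1]{Leh14}, a higher model has a fibration that contracts all movable curves of $\alpha$-degree zero, and such that the pullback of $\alpha$ has numerical dimension zero on the very general fibre. A limit of the traces on this higher model is dominated by the pullback of $\alpha$. Its restriction to the very general fibre is a limit of movable classes, so it vanishes. These fibres contain those of $L/L'$, and hence $\deg_{L'}N_m\to0$.

In particular $L'\neq F$. Form $N_m^\sharp$ on $L'$ with respect to a big semiample $H$ whose class on $Y$ is invariant. Then $TH-H$ is equivalent to a divisor that is vertical over $F$. By Lemma \ref{sharp} the sequence $(N_m^\sharp)$ is almost invariant, since the new error goes into the term $\zeta_mG_F$. Its degrees are comparable to the given ones. This contradicts minimality and proves \eqref{nocurves}.

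\smallskip
Fix a controlled divisor $v$ and the corresponding field $\kappa$. We show that $L$ is good at $v$. Let $\pi\colon\Y\to B$ be a model with generic fibre $Y$, and replace $\Y$ and $B$ by their generic fibres over $\kappa$. We fix $M\geq1$, take $m$ large in terms of $M$, and write $N=N_m$ and $h=1+\deg_\kappa N$. Constants $C$ are independent of $m$ and $M$, and constants $C_M$ are independent of $m$.

\smallskip
{\it Step 2: A stable system.}
We may assume that $\sigma$ acts trivially on $\Pic(Y)$. Choose very ample effective divisors $D_1,\dots,D_p$ on $\Y$ that restrict to a basis of $\Pic(Y)\otimes\Q$. After changing $N$ by $\sim$, its trace on $\Y$ is
\[
\overline N=\sum n_iD_i+\sum p_lV_l+Q,\qquad |n_i|\leq C,\quad|p_l|\leq Ch.
\]
Here the $V_l$ are finitely many fixed prime divisors that miss $Y$, and $Q$ is numerically trivial and misses $Y$. Let $c_0$ be a large integer, independent of $m$ and $M$. For rational $\mu\in[M,M+1]$ put
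\[
\Lambda=\sum(\lceil Mn_i\rceil+c_0)D_i,\qquad\widetilde\Lambda=\Lambda+\sum\lceil\mu p_l\rceil V_l.
\]
Then $\widetilde\Lambda-\mu\overline N=\Delta-\mu Q$, where $\Delta$ is an effective combination of the $D_i$ and $V_l$ with coefficients at most $C$. By the choice of $c_0$, it is as ample as we wish.

Put $\mult_\xi N=\xi(\overline N)-\xi(N)\geq0$. Let $\J(\mu)\subset\OO_\Y$ be the multiplier ideal, defined by the conditions $\xi(g)+A(\xi)>\mu\mult_\xi N$. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{Laz04}, the sheaf $\OO(\widetilde\Lambda)\otimes\J(\mu)$ and its direct image on $B$ are globally generated. Put
\[
W=H^0(Y,\OO(\Lambda)\otimes\J(\mu))\subset L.
\]

The space $W$ determines $\J(\mu)|_Y$, so this ideal jumps at most $C_M$ times in $[M,M+1]$. For valuations trivial on $F$, we have $A(\sigma\xi)=A(\xi)$, and \eqref{almost} gives
\[
|\mult_{\sigma\xi}N-\mult_\xi N|\leq CA(\xi)/m.
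\]
Hence $\sigma\J(\mu)\subset\J(\mu/(1+C\mu/m))$ on $Y$. For large $m$ we can choose $\mu$ so that there is no jump between these two exponents. Then $W$ is a stable system.

By subadditivity \cite[\S9.5.B]{Laz04}, we have $\xi(\J(\mu))\leq\mu\mult_\xi N$. So the moving part of $W$ exceeds $\mu N$ by an effective divisor, and every covering family $\Gamma$ satisfies
\begin{equation}\label{dominate}
M\,(N\cdot\Gamma)\leq W\cdot\Gamma.
\end{equation}

{\it Step 3: A local inequality.}
For $0\neq b\in W$ put $u_b(\xi)=\xi(b)+\mu\xi(N)$. We claim that there are numbers $\varepsilon(z)\geq0$, indexed by the prime divisors $z$ of $B$, such that $\sum_z\varepsilon(z)\deg_\kappa z\leq C_Mh$ and
\begin{equation}\label{local}
u_b(\xi)-u_b(\xi_z)\geq-CA(\xi)-\varepsilon(z)\qquad\text{for all $b$ and all $\xi$ over $z$}.
\end{equation}

Choose a basis $(b_i)$ of $W$ consisting of global sections of $\OO(\widetilde\Lambda)\otimes\J(\mu)$. By the definition of $\J(\mu)$ and Lemma \ref{izumi},
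\[
u_{b_i}(\xi)\geq\mu\xi(Q)-\xi(\Delta)-A(\xi)\geq\mu\xi_z(Q)-CA(\xi).
\]
On the other hand $\xi_z(N)=\xi_z(\overline N)$. So for $b=\sum c_ib_i$ with $c_i\in F$,
\[
u_b(\xi)-u_b(\xi_z)\geq-CA(\xi)-\big(\xi_z(b)+\xi_z(\widetilde\Lambda)-\min_iz(c_i)\big).
\]

It remains to bound the last bracket. For given $M$ there are finitely many possible $\Lambda$, and we fix a basis of $H^0(Y,\Lambda)$ for each. There is an effective divisor $G_M$ on $B$ such that $\xi_z$ differs on this space from the minimum of $z$ on the coordinates by at most $z(G_M)$. We may also assume $\xi_z(\widetilde\Lambda)\leq h\,z(G_M)$. The coordinates of the $b_i$ then have poles bounded by $2hG_M$. Let $\Phi$ be a non-zero maximal minor of their matrix. Its divisor of zeros has degree at most $C_Mh$. By Cramer's rule, \eqref{local} holds with $\varepsilon(z)=\max(z(\Phi),0)+C_Mh\,z(G_M)$.

\smallskip
{\it Step 4: The spread of $W$ is bounded independently of $M$.}
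Enlarge $G_F$ so that $|\Theta_A|\leq G_F$, and assume $\mu\zeta_m\leq1$. Let $z$ and $z'=\sigma^nz$ lie in the orbit of $v$, with $0<n\leq m/\mu$. Put
\[
\xi=\xi_z,\qquad\xi'=\sigma^{-n}\xi_{z'},\qquad\delta=1+\sum_{a=0}^n(\sigma^az)(G_F).
\]
By \eqref{disc}, both $A(\sigma^a\xi)$ and $A(\sigma^a\xi')$ are at most $C\delta$ for $0\leq a\leq n$.

Choose $\theta$ with $\dv_Y\theta=T^n\Lambda-\Lambda$ on $Y$, so that $\theta\sigma^n(W)=W$. Put $\Psi=\dv\theta+\mu(N-T^nN)$. For every valuation $\eta$,
\begin{equation}\label{shift}
u_{\theta\sigma^nb}(\eta)=u_b(\sigma^n\eta)+\eta(\Psi).
\end{equation}
Summing the translates of \eqref{almost}, we can write
\[
T^nN-N=P^+-P^-+E+\dv g,\qquad g\in L^*\otimes\Q.
\]
The $P^\pm$ are semiample, so we may choose them effective with value $0$ at $\xi$ and $\xi'$. As $\sigma$ preserves a polarization of $Y$, the traces of $P^\pm$ and $|E|$ on $Y$ have degree at most $Cn/m$. At $\xi$ and $\xi'$, the value of $|E|$ is at most $(Cn/m+\zeta_m)\delta$. Now
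\[
\Psi=\dv(\theta g^{-\mu})-\mu(P^+-P^-+E),
\]
and the trace of $\Psi$ on $Y$ is $T^n\Delta-\Delta$. Hence $\deg_F|\dv_Y(\theta g^{-\mu})|\leq C$. Lemma \ref{izumi} gives $|\xi'(\Psi)-\xi(\Psi)|\leq C\delta$.

Apply \eqref{local} to $\xi'$ over $z$. Apply it also to $\sigma^n\xi$ over $z'$, and use \eqref{shift}. For all non-zero $b\in W$ we obtain
\[
-C\delta-\varepsilon(z)\leq u_b(\xi')-u_b(\xi)\leq C\delta+\varepsilon(z').
\]
The terms involving $N$ cancel when we compare two elements of $W$. Thus
\begin{equation}\label{spread}
|(\xi'-\xi)(b/b')|\leq C\delta+\varepsilon(z)+\varepsilon(z').
\end{equation}

If the orbit of $v$ is finite, take $z=z'=v$, and let $n$ be the largest multiple of the period with $n\leq m/\mu$. Then $\delta\leq Cn$, and $\varepsilon(v)\leq C_Mh=o(m)$ by \eqref{controlled}. Since the spread is an infimum, \eqref{spread} gives $\spr_v(W)\leq C$ for large $m$.

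If the orbit is infinite, then $\delta\leq C$. Fix $a_0$ such that $\xi_{\sigma^{\pm a}v}=\sigma^{\pm a}\xi_v^\pm$ for $a\geq a_0$. By \eqref{controlled} and Step 3, for large $m$ there are $a,a'\in[a_0,m/2\mu]$ such that $\varepsilon\leq1$ at $z=\sigma^{-a}v$ and at $z'=\sigma^{a'}v$. Then $\xi=\sigma^{-a}\xi_v^-$ and $\xi'=\sigma^{-a}\xi_v^+$. As $W$ is stable, \eqref{spread} again gives $\spr_v(W)\leq C$.

\smallskip
{\it Step 5: Conclusion.}
For $M=4^i$ choose a large $m_i$, and let $W_i$ be the resulting stable system. If $L$ were not good at $v$, Lemma \ref{curves} would give a covering family $\Gamma$ with $W_i\cdot\Gamma\lesssim2^i$. By \eqref{dominate} we would get $N_{m_i}\cdot\Gamma\lesssim2^{-i}$, contrary to \eqref{nocurves}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Theorem \ref{formula}}
By Section \ref{reduction} we are in case (b). Let $s$ be the first index with $K_s=K$, and put $k=\max(k_0,s)$. Lemma \ref{upper} gives $\deg(f^n)\lesssim n^k$, and the factor $K_0$ gives $\deg(f^n)\gtrsim n^{k_0}$. It remains to show, for $s\geq1$, that the divisors
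\[
S_m=\sum_{0\leq a<m}T^aH_s
\]
have degree $\gtrsim m^{s+1}$. Suppose that $\deg S_m=o(m^{s+1})$ along an infinite set of $m$, to which we restrict.

By Lemma \ref{upper} we have $\deg_{K_i}S_m\lesssim m^{s-i}$ for all $i\leq s$. Moreover $\deg_{K_{s-1}}S_m\asymp m$. Let $j\geq1$ be minimal such that
\[
\deg_{K_{j-1}}S_m\asymp m^{s-j+1}
\]
along a subsequence, and pass to this subsequence. Then $K_j\neq K_{j-1}$.

Push $S_m$ down from $K_s$ to $K_j$, one step at a time, by the operations $\sharp$ attached to $H_s,\dots,H_{j+1}$. Divide the result by $m^{s-j+1}$ and call it $N_m$. By Lemma \ref{sharp}(1),
\[
\deg_{K_{j-1}}N_m\asymp1,\qquad\deg N_m=o(m^j).
\]
If $j\geq2$, the minimality of $j$ also gives $\deg_{K_{j-2}}N_m=o(m)$.

The sequence $(N_m)$ is almost invariant for $K_j/K_{j-1}$. Indeed, $TS_m-S_m=T^mH_s-H_s$, and both terms have degree $\lesssim m^{s-j}$ over $K_{j-1}$. By Lemma \ref{sharp}(3), the passage from $K_i$ to $K_{i-1}$, for $i>j$, creates an error bounded by $m^{s-i+1}\leq m^{s-j}$ times a fixed divisor. By Lemma \ref{sharp}(2), such a bound survives the later steps. After division we obtain \eqref{almost} with $\zeta_m=0$.

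Every test divisor of $B_{j-1}$ is controlled:
\begin{itemize}
\item if $j=1$, take $\kappa=\C$ and use $\deg N_m=o(m)$;
\item if $j\geq2$ and the divisor dominates $B_{j-2}$, take $\kappa=K_{j-2}$;
\item if $j\geq2$ and the divisor is $\xi_z$ for a heavy divisor $z$ of $B_{j-2}$, take $\kappa=\C$. By \eqref{heavy}, the sum in \eqref{controlled} is $\gtrsim m^j$.
\end{itemize}
Proposition \ref{key} now gives a field that is good at all test divisors. This contradicts Lemma \ref{maximal}.\qed

\subsection{Proof of Corollary \ref{flag} and Example \ref{all}}\label{proofex}
A step of relative dimension at most one is polarized, since a curve has a unique smooth projective model. The base of the maximal rationally connected fibration is not uniruled \cite{GHS03}. If $\dim X_i=i$ for all $i$, then $f$ has zero entropy by the product formula for dynamical degrees \cite{DN11}. So Theorem \ref{main}(a) applies in both cases, and $k\leq2d-2$ by \cite[Corollary 1.2]{Hu26}.

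For the example, let $E$ be an elliptic curve and $a\geq1$. The automorphism
\[
g(x_1,\dots,x_a)=(x_1,\ x_1+x_2,\ \dots,\ x_{a-1}+x_a)
\]
of $E^a$ satisfies $\deg(g^n)\asymp n^{2a-2}$, as in Cantat's example in \cite{Ure18}. Let $\varphi$ be the quotient of two very general sections of a very ample line bundle, and put $f(x,y)=(g(x),\varphi(x)y)$ on $E^a\times\p^1$. No zero cancels a pole in $\prod_{i<n}\varphi\circ g^i$. Hence $\deg(f^n)\asymp\sum_{i<n}\deg(g^i)\asymp n^{2a-1}$. Products with the identity on copies of $\p^1$ now give all $k\leq2d-2$ in dimension $d$.\qed

\section{Remarks}\label{remarks}

\subsection{Related ideas}
Counting degrees along the orbits of hypersurfaces is the idea of Halburd's method \cite{Hal17}. The action of birational maps on the set of hypersurfaces is studied in \cite{CC19}. Our filtration by maximal linear extensions resembles the analysis of difference fields in \cite{CH08}. Newton polygons were used in \cite{Gar11} to find the degrees of $q$-holonomic sequences. The comparison of two smooth models in Lemma \ref{curves} is a variant of the Noether--Fano method, and the approximation by multiplier ideals in Proposition \ref{key} goes back to Demailly (see \cite{Laz04}).

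\subsection{Open questions}
We proved the lower bound on average. It follows that $\deg(f^n)\gtrsim n^k$ on a set of positive lower density, but we do not know whether this holds for all $n$ when $s>k_0$.

The invariant polarization of the fibres is used to make $W$ stable and to bound the degrees of the curves in Lemma \ref{curves}. The discrete Painlev\'e equations \cite{Sak01} give steps of zero entropy that are not polarized, and our proof does not treat such steps.

\begin{question}
Does Proposition \ref{key} remain true if $\sigma$ only acts on the generic fibre by a pseudo-automorphism of zero entropy? Is $\dpol(f)$ an integer for every birational transformation of zero entropy?
\end{question}

\end{document}
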